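\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\def\ta{\theta}

\begin{document}

\title[Elliptic determinants by row and column operations]
{Elliptic determinant evaluations\\ by row and column operations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the two main theorems of Rosengren and Schlosser on
elliptic determinants, the evaluations of type $A$ and type $C$. The first
follows by the column reduction familiar from the Vandermonde determinant.
The second turns out to be a special case of the first, for a matrix of
twice the size.
\end{abstract}

\maketitle

\section{Introduction}

Many closed formulas in combinatorics and in the theory of special functions
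come down to a determinant that factors; the surveys \cite{K2}, \cite{K3}
collect a large number of them. Among the basic examples are the Weyl
denominator formulas for the root systems $A_{n-1}$ and $C_n$,
\begin{subequations}\label{wd}
\begin{align}
\label{awd}
\det_{1\le i,j\le n}\left(x_i^{j-1}\right)
&=\prod_{1\le i<j\le n}(x_j-x_i),\\
\label{cwd}
\det_{1\le i,j\le n}\left(x_i^{j-n-1}-x_i^{n+1-j}\right)
&=\prod_{i=1}^n\frac{1-x_i^2}{x_i^n}
\prod_{1\le i<j\le n}(x_j-x_i)(1-x_ix_j).
\end{align}
\end{subequations}

Similar evaluations with theta functions as entries were found by Frobenius
\cite{Fr}, Hasegawa \cite{H}, Tarasov and Varchenko \cite{TV} and Warnaar
\cite{W}. Rosengren and Schlosser \cite{RS} organized the subject by affine
root systems. Their main results, \cite[Th.~4.4 and Th.~4.9]{RS}, are elliptic
extensions of \eqref{awd} and \eqref{cwd} with many free parameters. We
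restate them, in full generality, as Theorems~\ref{adet} and~\ref{cdet}. The
first contains the determinants of Frobenius and Hasegawa. The second
specializes to evaluations for the affine root systems $B$, $B^\vee$,
$C^\vee$, $BC$ and $D$, see \cite[\S 4.4]{RS}.

The proofs in \cite{RS} go by identification of factors. Theta functions of
type $A$ are first factored, by counting their zeroes with the argument
principle. Theta functions with a reflection symmetry are factored next, which
requires a study of their zeroes at the half-periods. Liouville's theorem then
gives a ``master formula'' for each root system, which determines the
determinant up to a constant, and the constant is found by specializing the
variables. For type $C$ this last step uses the type $A$ theorem. A second
proof for type $C$ in \cite{RS} combines the type $A$ theorem with the
three-term addition formula and with Warnaar's type $D$ determinant.

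Our purpose is to show that row and column operations are enough.
Theorem~\ref{adet} is proved by subtracting from each column a multiple of the
preceding one, which leaves a smaller determinant of the same form. This uses
only that a zero of a theta function can be divided out, and that a theta
function of order one is determined up to a scalar by its quasi-periodicity.
Our main observation is that Theorem~\ref{cdet} is \emph{a special case of
Theorem~\ref{adet}}, taken at the $2n$ points
$x_1,\dots,x_n,x_1^{-1},\dots,x_n^{-1}$. Thus type $C$ needs no function
theory of its own. We never count zeroes, and we do not use Liouville's
theorem, the factorization theorems, the master formulas, the addition formula
or any previously known determinant evaluation.

Both techniques have precedents. Column reduction is the textbook proof of
\eqref{awd}, and Feh\'er, Klim\v{c}\'\i k and Ruijsenaars \cite{FKR} proved the
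Frobenius determinant by computing the Gauss decomposition of its matrix.
Ciucu and Krattenthaler \cite{CK} and Ayyer and Behrend \cite{AB} proved that
certain Schur polynomials in reciprocal pairs of variables factor into
characters of other classical groups, and our block row operation is of the
kind used in \cite[\S 4]{AB}. An exercise in \cite[\S 1.6]{R} derives a
one-variable interpolation formula of type $C$ from a partial fraction
expansion of type $A$. What appears to be new is the choice \eqref{ext} of $n$
additional columns. It keeps the enlarged matrix within the scope of
Theorem~\ref{adet} and, at the same time, makes the unwanted block triangular.

The plan of the paper is as follows. Section~\ref{secpre} fixes notation, and
Section~\ref{secth} contains the one lemma that we need. The two theorems are
proved in Section~\ref{secell}. In Section~\ref{secpol} we note that the same
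proofs cover the polynomial case. The Macdonald identities, which are treated
in \cite[\S 6]{RS} independently of these two theorems, are not considered
here.

\section{Preliminaries}\label{secpre}

All variables and parameters are non-zero complex numbers. Until
Section~\ref{secpol}, we fix $p$ with $0<|p|<1$. Let
$$\ta(x)=\prod_{k=0}^\infty(1-p^kx)(1-p^{k+1}/x).$$
This product is holomorphic on $\mathbb C\setminus\{0\}$. Its zeroes are the
points of $p^{\mathbb Z}$, and they are simple. Rearranging the factors gives
\begin{equation}\label{inv}
\ta(px)=\ta(1/x)=-x^{-1}\ta(x).
\end{equation}
We abbreviate $\ta(x,y)=\ta(x)\ta(y)$ and $\ta(xy^\pm)=\ta(xy)\ta(x/y)$, and
put
$$\psi(x,y)=x^{-1}\ta(xy^\pm).$$
Then $\psi(y,y)=0$ and, by \eqref{inv}, $\psi(1/x,y)=\psi(x,y)$.

\section{Theta functions of type $A$}\label{secth}

\begin{Definition}\label{vdef}
For $m\ge1$, let $V_m(t)$ be the vector space of holomorphic functions $f$ on
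$\mathbb C\setminus\{0\}$ such that
\begin{equation}\label{qp}
f(px)=\frac{(-1)^m}{tx^m}\,f(x).
\end{equation}
\end{Definition}

In \cite{RS}, the elements of $V_m(t)$ are called $A_{m-1}$ theta functions of
norm $t$. It is clear that $V_l(s)V_m(t)\subseteq V_{l+m}(st)$, and
\eqref{inv} shows that
$$\ta(ax)\in V_1(a),\qquad x\,\ta(a/x)=-a\,\ta(x/a)\in V_1(1/a).$$
The following two facts are standard.

\begin{Lemma}\label{lem}
\textup{(i)} Every element of $V_1(t)$ is a constant multiple of $\ta(tx)$.

\textup{(ii)} If $f\in V_m(t)$, $m\ge2$, and $f(y)=0$, then
$f(x)=x\,\ta(y/x)\,g(x)$ with $g\in V_{m-1}(ty)$.
\end{Lemma}

\begin{proof}
For $m=1$, \eqref{qp} says that the Laurent coefficients $u_k$ of $f$ satisfy
$u_{k+1}=-tp^ku_k$. They are therefore determined by $u_0$, which gives (i).
In (ii), \eqref{qp} shows that $f$ vanishes on $yp^{\mathbb Z}$. Hence the
quotient $g$ is holomorphic, and it has the stated quasi-periodicity because
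$x\,\ta(y/x)\in V_1(1/y)$.
\end{proof}

\section{Elliptic determinant evaluations}\label{secell}

\subsection{The $A$ type determinant}

The following is \cite[Th.~4.4]{RS}.

\begin{Theorem}[Rosengren and Schlosser, type $A$]\label{adet}
Suppose that $\ta(t)\ne0$ and that $P_j\in V_j(ta_1\dotsm a_j)$ for
$1\le j\le n$. Then, for all $x_1,\dots,x_n$,
\begin{multline}\label{aid}
\det_{1\le i,j\le n}\Bigg(P_j(x_i)\prod_{k=j+1}^n\ta(a_kx_i)\Bigg)\\
=\frac{\ta(ta_1\dotsm a_nx_1\dotsm x_n)}{\ta(t)}
\prod_{j=1}^nP_j(1/a_j)\prod_{1\le i<j\le n}a_jx_j\,\ta(x_i/x_j).
\end{multline}
\end{Theorem}

\begin{proof}
We use induction on $n$. Put $s=ta_1x_1$. By Lemma~\ref{lem}(i),
\begin{equation}\label{one}
P_1(x_1)=\frac{\ta(s)}{\ta(t)}\,P_1(1/a_1),
\end{equation}
which is the case $n=1$.

Let $n\ge2$. If some $P_j$ is identically zero, both sides vanish. Otherwise,
by continuity in $x_1$, we may assume that $\ta(s)$ and all entries of the
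first row are non-zero. For $j=n,n-1,\dots,2$, subtract $\lambda_j$ times
column $j-1$ from column $j$, with $\lambda_j$ chosen so that the first entry
becomes zero. The effect is to replace $P_j(x)$ by
$P_j(x)-\lambda_j\ta(a_jx)P_{j-1}(x)$. This function lies in
$V_j(ta_1\dotsm a_j)$ and vanishes at $x_1$, so by Lemma~\ref{lem}(ii),
$$P_j(x)-\lambda_j\ta(a_jx)P_{j-1}(x)=x\,\ta(x_1/x)\,Q_j(x),\qquad
Q_j\in V_{j-1}(sa_2\dotsm a_j).$$
At $x=1/a_j$ the term with $\lambda_j$ drops out, and we get
\begin{equation}\label{qv}
\ta(a_jx_1)\,Q_j(1/a_j)=a_jP_j(1/a_j).
\end{equation}
Expanding along the first row, we find that the determinant equals
$$P_1(x_1)\prod_{j=2}^n\ta(a_jx_1)\,x_j\ta(x_1/x_j)
\cdot\det_{2\le i,j\le n}\Bigg(Q_j(x_i)\prod_{k=j+1}^n\ta(a_kx_i)\Bigg).$$
By the induction hypothesis, with $s$ in place of $t$, the last determinant is
$$\frac{\ta(ta_1\dotsm a_nx_1\dotsm x_n)}{\ta(s)}
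\prod_{j=2}^nQ_j(1/a_j)\prod_{2\le i<j\le n}a_jx_j\,\ta(x_i/x_j).$$
Inserting \eqref{one} and \eqref{qv} gives \eqref{aid}.
\end{proof}

\subsection{The $C$ type determinant}

The following is \cite[Th.~4.9]{RS}.

\begin{Theorem}[Rosengren and Schlosser, type $C$]\label{cdet}
Suppose that $\ta(c_1\dotsm c_{n+2}a_1\dotsm a_n)\ne0$. For $1\le j\le n$, let
$P_j\in V_j\big((c_1\dotsm c_{n+2}a_{j+1}\dotsm a_n)^{-1}\big)$ and write
$$g_j(x)=x^{-n-1}P_j(x)\prod_{k=j+1}^n\ta(a_kx)\prod_{k=1}^{n+2}\ta(c_kx).$$
Then, for all $x_1,\dots,x_n$,
\begin{multline}\label{cid}
\det_{1\le i,j\le n}\big(g_j(x_i)-g_j(1/x_i)\big)
=\frac{a_1\dotsm a_n}{\ta(c_1\dotsm c_{n+2}a_1\dotsm a_n)}
\prod_{j=1}^nP_j(1/a_j)\\
\times\prod_{1\le i<j\le n+2}\ta(c_ic_j)\prod_{i=1}^nx_i^{-1}\ta(x_i^2)
\prod_{1\le i<j\le n}a_jx_i^{-1}\ta(x_ix_j^\pm).
\end{multline}
\end{Theorem}

\begin{proof}
Fix $x_1,\dots,x_n$. Put $t=(c_1\dotsm c_{n+2}a_1\dotsm a_n)^{-1}$ and, for
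$1\le j\le n$,
\begin{equation}\label{ext}
\begin{gathered}
x_{n+j}=1/x_j,\qquad a_{n+j}=c_j,\\
P_{n+j}(x)=x^{n+1}\prod_{l=1}^{j-1}\psi(x,x_l)\prod_{k=j+1}^{n+2}\ta(c_k/x).
\end{gathered}
\end{equation}
The function $P_{n+j}$ is the product of the $j-1$ factors
$\ta(xx_l^\pm)\in V_2(1)$ and the $n+2-j$ factors
$x\,\ta(c_k/x)\in V_1(1/c_k)$. Hence $P_m\in V_m(ta_1\dotsm a_m)$ for all
$m\le 2n$, and \eqref{aid} holds with $2n$ in place of $n$. In that identity
we multiply row $i$ by $x_i^{-n-1}\ta(c_{n+1}x_i,c_{n+2}x_i)$, for
$1\le i\le 2n$, and write out both sides.

On the left, row $i$ now consists of the values at $x_i$ of
$g_1,\dots,g_n,h_1,\dots,h_n$, where
$$h_j(x)=\prod_{l=1}^{j-1}\psi(x,x_l)\prod_{k=j+1}^{n+2}\ta(c_kx^\pm).$$
Note that $h_j(1/x)=h_j(x)$ and that $h_j(x_i)=0$ for $i<j$. Subtracting row
$n+i$ from row $i$, we see that the left-hand side is
$$\det\begin{pmatrix}g_j(x_i)-g_j(1/x_i)&0\\ g_j(1/x_i)&h_j(x_i)\end{pmatrix}
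=H\det_{1\le i,j\le n}\big(g_j(x_i)-g_j(1/x_i)\big),$$
where
$$H=\prod_{i=1}^nh_i(x_i)=\prod_{1\le i<j\le n}\psi(x_j,x_i)
\prod_{i=1}^n\prod_{k=i+1}^{n+2}\ta(c_kx_i^\pm).$$

The right-hand side is the product of $\prod_{j=1}^na_j^{j-1}P_j(1/a_j)$ and
the following four expressions:
\begin{align*}
\prod_{i=1}^{2n}x_i^{-n-1}\ta(c_{n+1}x_i,c_{n+2}x_i)
&=\Bigg[\prod_{i=1}^n\ta(c_{n+1}x_i^\pm)\,\ta(c_{n+2}x_i^\pm)\Bigg],\\
\frac{\ta\big((c_{n+1}c_{n+2})^{-1}\big)}{\ta(t)}
&=\frac{a_1\dotsm a_nc_1\dotsm c_n}{\ta(1/t)}\,\ta(c_{n+1}c_{n+2}),\\
\prod_{j=1}^nc_j^{n+j-1}P_{n+j}(1/c_j)
&=\prod_{j=1}^n\Bigg(\frac1{c_j}\prod_{k=j+1}^{n+2}\ta(c_jc_k)\Bigg)
\Bigg[\prod_{i<j}\ta(c_jx_i^\pm)\Bigg],\\
\prod_{1\le i<j\le 2n}x_j\,\ta(x_i/x_j)
&=\prod_{i=1}^n\frac{\ta(x_i^2)}{x_i}\prod_{i<j}\psi(x_i,x_j)
\Bigg[\prod_{i<j}\psi(x_j,x_i)\Bigg].
\end{align*}
Here $\prod_{i<j}$ runs over $1\le i<j\le n$. The second line is \eqref{inv},
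and the third uses $\psi(1/c_j,x_i)=c_j^{-1}\ta(c_jx_i^\pm)$. In the fourth,
the pair of indices $(i,n+i)$ contributes $\ta(x_i^2)/x_i$, and the pairs
$(i,j)$, $(n+i,n+j)$, $(i,n+j)$, $(j,n+i)$ together contribute
$\psi(x_i,x_j)\psi(x_j,x_i)$.

The factors in square brackets multiply to $H$, and the remaining factors
multiply to the right-hand side of \eqref{cid}. Since $H\ne0$ for generic
$x_1,\dots,x_n$, we may cancel it, and \eqref{cid} follows for all
$x_1,\dots,x_n$ by continuity.
\end{proof}

\begin{Remark}
For $n=1$, \eqref{cid} is the three-term addition formula for theta functions.
It is obtained here as a $2\times2$ case of \eqref{aid}.
\end{Remark}

\section{The polynomial case}\label{secpol}

When $p=0$ we have $\ta(x)=1-x$. Following \cite[\S 5]{RS}, one then takes
$V_m(t)$ to be the space of polynomials $u_0+u_1x+\dots+u_mx^m$ with
$u_m=(-1)^mtu_0$. The inclusion $V_l(s)V_m(t)\subseteq V_{l+m}(st)$, the
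formula $\ta(1/x)=-x^{-1}\ta(x)$ and Lemma~\ref{lem}(i) are immediate. Since
$x\,\ta(y/x)=x-y$, Lemma~\ref{lem}(ii) is the factor theorem: the quotient has
constant term $-u_0/y$ and its coefficient of $x^{m-1}$ is $u_m$, so it lies in
$V_{m-1}(ty)$.

The proofs in Section~\ref{secell} therefore apply word for word. They give
the polynomial evaluations \cite[Cor.~5.1 and Cor.~5.5]{RS}, of which the Weyl
denominator formulas \eqref{wd} are limit cases.

\end{document}
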